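\documentclass[a4paper,11pt,reqno]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cMbar}{\overline{\mathcal M}}
\renewcommand{\d}{\mathrm d}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}

\title{Fillability obstructions for weakly tame confoliations}
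\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cardona and Gironella obstructed the symplectic fillability of a high-dimensional confoliation containing the product of a bordered Legendrian open book with a closed symplectic manifold. We prove their theorem without three of its hypotheses: geodesibility, asphericity, and the existence of a weakly exact Lagrangian in the symplectic factor. We also relax tameness to the convexity condition of Eliashberg and Thurston. When the contact factor is overtwisted, we remove semi-positivity and transverse exactness as well, and for stable Hamiltonian boundaries we need no tameness at all. In particular, the product of an overtwisted contact manifold with any closed symplectic manifold is not fillable. As a further application, we constrain the area of the torus in all weak fillings of Bourgeois manifolds with overtwisted base.
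\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Context}

By work of Gromov and Eliashberg \cite{Gro85,Eli90}, an overtwisted contact $3$-manifold has no symplectic filling. In higher dimensions, the overtwisted disk can be replaced by Niederkr\"uger's Plastikstufe \cite{Nie06}, or more generally by the \emph{bordered Legendrian open book} (\emph{bLob}) of Massot--Niederkr\"uger--Wendl \cite{MNW}. These obstruct semi-positive fillings. Schmaltz--Suhr--Zehmisch \cite{SSZ} removed semi-positivity under a condition on the second Stiefel--Whitney class of the bLob, which covers the overtwisted contact manifolds of \cite{BEM}.

Confoliations, introduced by Eliashberg and Thurston \cite{ET}, interpolate between contact structures and foliations. In dimension $3$, Hind \cite{Hin97} studied holomorphic disks in their fillings. In higher dimensions, Cardona and Gironella \cite[Theorem 1.1]{CG} extended the bLob obstruction to confoliations that split, on some open set, as the product of a contact manifold containing a bLob and a closed symplectic manifold $Y$. Their theorem has six further hypotheses. The confoliation is tame, geodesible and aspherical; $Y$ contains a weakly exact Lagrangian; the filling is semi-positive and transversely exact along the bLob. The later rigidity results of Gironella and Yu \cite{GY}, which concern leaves with a spherical factor, again assume tameness, geodesibility and semi-positivity.

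In this paper we remove three of the six hypotheses and weaken a fourth. For an overtwisted contact factor, we also remove the remaining two.

\subsection{High-dimensional confoliations}

Throughout, $(W,\Omega)$ is a compact connected symplectic manifold of dimension $2n+2$ with non-empty boundary $M$. We allow $M$ to be disconnected, so that semi-fillings are included. Given a cooriented hyperplane field $\xi=\ker\alpha$ on $M$, we write
\[
\omega=\Omega|_{TM},\qquad \omega_t=\omega+t\,\d\alpha,\qquad \cK_\xi=\ker(\d\alpha|_\xi).
\]
Following \cite[Section 2.4]{CG}, we call $(W,\Omega)$ a \textbf{symplectic filling} of $(M,\xi)$ if $\alpha\wedge\omega_t^n>0$ for all $t\geq0$ and $\omega|_{\cK_\xi}$ is non-degenerate. This does not depend on $\alpha$, and it forces $\alpha\wedge\d\alpha^n\geq0$, so $\xi$ is a confoliation. The weak, quasi-strong and strong fillings of \cite{CG} are refinements of this notion. For contact structures it is the weak fillability of \cite{MNW}.

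We call the filling \textbf{weakly tame} if $\xi$ has a complex structure $J_\xi$ such that, for all non-zero $v\in\xi$,
\begin{equation}\label{eq:wt}
\d\alpha(v,J_\xi v)\geq0,\qquad\text{and}\qquad \omega(v,J_\xi v)>0\ \text{ whenever }\ \d\alpha(v,J_\xi v)=0 .
\end{equation}
The first inequality is the definition of a high-dimensional confoliation proposed in \cite{ET}. Tameness in the sense of \cite{CG} asks in addition that equality occur only on $\cK_\xi$. Every weak filling of a tame c-symplectic confoliation is weakly tame (Lemma~\ref{lem:wt}).

We call the filling \textbf{stable} if $\ker\omega\subset\ker\d\alpha$ for some defining form $\alpha$, that is, if $(\alpha,\omega)$ is a stable Hamiltonian structure. Stability does not imply weak tameness, even locally. Indeed, the non-tame example on $\R^5$ in \cite[Section 2.2]{CG} is stable and has no complex structure preserving $\cK_\xi$, whereas \eqref{eq:wt} forces $J_\xi\cK_\xi=\cK_\xi$.

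A \textbf{split region} is an open subset $U\times Y$ of $M$ on which $\xi=\xi_U\oplus TY$. Here $(U,\xi_U)$ is a contact manifold of dimension $2k+1\geq3$, and $Y$ is closed and connected, of dimension $2m\geq0$. As in \cite[Section 4.1]{CG}, the region is \textbf{transversely exact} if on it
\[
\omega=\omega_Y+\d\gamma,\qquad \gamma|_{TY}=0,
\]
for a symplectic form $\omega_Y$ on $Y$ and a one-form $\gamma$. We omit pullbacks by projections from the notation.

\subsection{Main results}

Recall that $(W,\Omega)$ is \emph{semi-positive} if no spherical class $A$ has $\Omega(A)>0$ and $3-(n+1)\leq c_1(A)<0$.

\begin{theorem}\label{thm:blob}
Let $(W,\Omega)$ be a weakly tame symplectic filling of a confoliation $(M,\xi)$. If $M$ has a transversely exact split region $U\times Y$ such that $(U,\xi_U)$ contains a bLob, then $(W,\Omega)$ is not semi-positive.
\end{theorem}

This contains \cite[Theorem 1.1]{CG}. The confoliation need not be geodesible or aspherical, and $Y$ is arbitrary. For example, $Y$ can be $\CP^m$, to which \cite{CG} does not apply.

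Two changes to the strategy of \cite{CG} make this possible. First, geodesibility is used there to produce a weakly pluri-subharmonic function near $M$. No such function is needed, because Hopf's maximum principle tolerates lower-order terms. This is familiar in complex analysis; see \cite{DS} for pseudoconvex domains in almost complex manifolds. Second, we work in $W\times Y$ and replace the Lagrangian in $Y$ by the diagonal in $Y\times Y$, a standard device in Floer theory. Disk bubbles can now occur, but they double to spheres in $Y$, and a dimension count for spheres excludes them.

The second theorem has no assumption on the Chern class or the cohomology class of the filling. An \textbf{overtwisted region} of $(M,\xi)$ is an open set $V\subset M$ with a proper submersion $\pi\colon V\to U$ onto an overtwisted contact manifold $(U,\xi_U)$, such that $\xi|_V=(\d\pi)^{-1}\xi_U$.

\begin{theorem}\label{thm:ot}
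A confoliation with an overtwisted region has no weakly tame symplectic filling, and no stable symplectic filling.
\end{theorem}

For contact structures this is a result of \cite{SSZ}. Our proof uses closed curves rather than disks. We attach a cobordism of Eliashberg--Murphy \cite{EM} to create a boundary component $S^{2k+1}\times Y$, cap it off, and run McDuff's argument \cite{McD91} against semi-fillings of the standard sphere. Using a cobordism in this way goes back to Eliashberg \cite{Eli96}, and Zhou \cite{Zho26} has developed the idea systematically for contact manifolds. In the stable case, an area estimate replaces the maximum principle.

\begin{remark}
Two restrictions remain. We do not know whether Theorem~\ref{thm:ot} holds for fillings that are neither weakly tame nor stable. We also do not remove semi-positivity for a general bLob: the count in Theorem~\ref{thm:blob} is modulo $2$, whereas the virtual class used for Theorem~\ref{thm:ot} is rational. However, $U$ is overtwisted if $k=1$, and by Huang's results \cite{Hua17} also if $k=2$ or the bLob is a Plastikstufe. In those cases Theorem~\ref{thm:ot} applies.
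\end{remark}

We give two applications. The first extends \cite[Corollary 1.5]{CG}, which treats semi-positive fillings of products whose second factor is aspherical and has a weakly exact Lagrangian.

\begin{corollary}\label{cor:bundle}
Let $\pi\colon M\to M_0$ be a fiber bundle with closed fibers over a closed overtwisted contact manifold $(M_0,\eta)$. Then $(M,(\d\pi)^{-1}\eta)$ has no symplectic filling. In particular, this holds for $(M_0\times Y,\eta\oplus TY)$, for every closed manifold $Y$.
\end{corollary}

The second concerns the contact structures of Bourgeois \cite{Bou02}.

\begin{corollary}\label{cor:bourgeois}
Let $(M_0,\eta)$ be a closed connected overtwisted contact manifold, and let $(W,\Omega)$ be a weak filling of an associated Bourgeois contact structure on $M_0\times\T^2$. Then the torus $\{pt\}\times\T^2$ either has negative $\Omega$-area or is zero in $H_2(W;\R)$.
\end{corollary}

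In \cite[Corollary 1.6]{CG}, positive area is excluded when $W$ is semi-positive and $[\omega]$ is pulled back from $\T^2$. As observed there, fillings with negative area exist by \cite{LMN}.

\subsection*{Organization of the paper}
Section~\ref{sec:split} puts a filling in normal form over a split region. Section~\ref{sec:curves} contains the maximum principle and the area estimate. Theorems~\ref{thm:blob} and~\ref{thm:ot} are proved in Sections~\ref{sec:blob} and~\ref{sec:ot}, and the corollaries in Section~\ref{sec:app}.

\section{Fillings near a split region}\label{sec:split}

\subsection{Weakly tamed complex structures}

\begin{lemma}\label{lem:wt}
A complex structure satisfying \eqref{eq:wt} preserves $\cK_\xi$ and is tamed by $\omega_t$ for all large $t$. A symplectic filling is weakly tame if $\cK_\xi$ has constant rank, or if it is a weak filling of a tame c-symplectic confoliation in the sense of \cite{CG}.
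\end{lemma}

\begin{proof}
The symmetric form $b(v,w)=\d\alpha(v,J_\xi w)+\d\alpha(w,J_\xi v)$ is positive semi-definite. If $v\in\cK_\xi$, then $b(v,v)=0$, hence $b(v,\cdot)=0$, which says that $J_\xi v\in\cK_\xi$. On the unit sphere bundle of $\xi$, the function $\omega(v,J_\xi v)$ is positive near the zero set of $\d\alpha(v,J_\xi v)$, and the latter function has a positive lower bound elsewhere. So $\omega_t$ tames $J_\xi$ for large $t$.

If $\cK_\xi$ has constant rank, take the direct sum of an $\omega$-tamed structure on $\cK_\xi$ and a $\d\alpha$-tamed structure on a complement. A tame c-symplectic confoliation comes with a two-form $\mu$ and a $J_\xi$ such that $\d\alpha(v,J_\xi v)\geq0$, with equality exactly on $\cK_\xi$, where $\mu$ tames $J_\xi$. For a weak filling, $\omega$ is a positive multiple of $\mu$ on $\cK_\xi$. Hence \eqref{eq:wt} holds.
\end{proof}

We interpolate between complex structures with the usual Cayley transform. Fix $J_0$ compatible with a linear symplectic form $\sigma$. The formulas
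\[
S(J)=(J+J_0)^{-1}(J-J_0),\qquad J=J_0(1+S)(1-S)^{-1}
\]
identify the complex structures $J$ for which $J+J_0$ is invertible with the endomorphisms $S$ anticommuting with $J_0$ for which $1-S$ is invertible. For $w=(1-S)v$ we have $\sigma(w,Jw)=|v|^2-|Sv|^2$. Thus tamed structures correspond to $\|S\|<1$. If only $\sigma(w,Jw)\geq0$ for all $w$, then $J+J_0$ is still invertible and $\|S\|\leq1$. Convex combinations of the $S$'s preserve any subspace invariant under $J_0$ and the given structures.

\subsection{Normal forms}

First, transverse exactness is automatic over a ball.

\begin{lemma}\label{lem:ball}
Let $(W,\Omega)$ be a symplectic filling, and let $\pi\colon V\to U$ be a proper submersion with connected fibers from an open set $V\subset M$ onto a contact manifold $U\cong\R^{2k+1}$. If $\xi|_V=(\d\pi)^{-1}\xi_U$, then some trivialization of $\pi$ makes $V$ a transversely exact split region.
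\end{lemma}

\begin{proof}
The form $\omega$ is non-degenerate on $\cK_\xi=\ker\d\pi$, so the $\omega$-orthogonal of $\ker\d\pi$ is a connection. Trivialize $\pi$ by parallel transport along rays. The radial vector field $X$ of $U$ is then horizontal, that is, $\iota_X\omega|_{TY}=0$. With $\varphi_s(x,y)=(sx,y)$, the homotopy formula gives
\[
\omega=\omega|_{\{0\}\times Y}+\d\gamma,\qquad \gamma=\int_0^1\varphi_s^*(\iota_X\omega)\,\frac{\d s}{s},
\]
and $\gamma|_{TY}=0$.
\end{proof}

Suppose that $\alpha$ is the pullback of a contact form $\alpha_U$ over a compact subset of $U$, and that $\sigma$ is a two-form on $\xi$ which is non-degenerate on $TY$. After rescaling the vectors of $\xi_U$ by $t^{-1/2}$, the form $\sigma+t\,\d\alpha$ converges to $\d\alpha_U\oplus\sigma|_{TY}$ as $t\to\infty$. Hence, over that compact set,
\begin{equation}\label{eq:inverse}
(\sigma+t\,\d\alpha)|_\xi\ \text{ is non-degenerate for large $t$, with uniformly bounded inverse.}
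\end{equation}

The next lemma is a variant of \cite[Lemma 2.10]{MNW} and of the deformation lemma in \cite[Section 2.4]{CG}.

\begin{lemma}\label{lem:normal}
Let $U\times Y$ be a transversely exact split region, $K\subset U$ a compact set, and $\alpha_U$ a contact form on $U$. Choose $\alpha$ equal to $\alpha_U$ near $K\times Y$. For all large $T$, one can attach a collar to $W$ and obtain a symplectic filling of $(M,\xi)$ with boundary form
\[
\omega'=\omega+T\,\d\alpha-\d(\chi\gamma),
\]
where $\chi\colon U\to[0,1]$ has compact support and equals $1$ near $K$. Near $K\times Y$, the new boundary has a collar with coordinate $s\in(3/4,1]$ on which the symplectic form is $T\,\d(s\alpha_U)+\omega_Y$.

Suppose moreover that the filling is weakly tame, and let $J_U$ on $\xi_U$ and $J_Y$ on $Y$ be tamed by $\d\alpha_U$ and $\omega_Y$. Then, for large $T$, there is a complex structure $J_\xi$ tamed by $\omega'$, with $\d\alpha(v,J_\xi v)\geq0$, and equal to $J_U\oplus J_Y$ near $K\times Y$.
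\end{lemma}

\begin{proof}
Choose $\chi$ supported where $\alpha=\alpha_U$. Let $\rho$ be a function equal to $0$ on $[0,1/2]$ and to $1$ on $[3/4,1]$. On $[0,T]\times M$ consider
\[
\omega+\d(t\alpha)-\d\big(\rho(t/T)\chi\gamma\big).
\]
This glues to $W$ by the collar neighborhood theorem \cite[Lemma 2.6]{MNW}, and it is symplectic wherever the last term vanishes. Elsewhere, $s=t/T$ lies in $[1/2,1]$ and the form is
\[
\omega_Y+T\,\d(s\alpha_U)+\d\big((1-\rho(s)\chi)\gamma\big).
\]
The last term is independent of $T$ and vanishes on pairs of vectors in $TY$. After rescaling the directions tangent to $[1/2,1]\times U$ by $T^{-1/2}$, the form therefore converges to $\omega_Y+\d(s\alpha_U)$. So it is symplectic for large $T$. The new boundary satisfies the filling condition by \eqref{eq:inverse}, as $\omega'=\omega$ on $\cK_\xi$.

For the second part, let $J$ satisfy \eqref{eq:wt}, and take Cayley transforms on $\xi_U\oplus TY$ relative to a split compatible $J_0$. By Lemma~\ref{lem:wt}, $J$ preserves $TY$. Hence $S(J)$ is defined and block triangular, with diagonal blocks of norm $\leq1$ on $\xi_U$ and $<1$ on $TY$. Let $\chi_1\colon U\to[0,1]$ have compact support and equal $1$ near $\supp\chi$, and define $J_\xi$ by
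\[
S(J_\xi)=(1-\chi_1)S(J)+\chi_1S(J_U\oplus J_Y).
\]
Where $\chi_1=0$, nothing has changed. Where $\chi_1>0$, both diagonal blocks have norm $<1$. There $\d\alpha(v,J_\xi v)\geq0$ with equality only on $TY$, on which $\omega-\d(\chi\gamma)=\omega_Y$ tames $J_\xi$. Thus \eqref{eq:wt} holds for $J_\xi$ and $\omega-\d(\chi\gamma)$, and $\omega'$ tames $J_\xi$ for large $T$.
\end{proof}

After applying this lemma, we always divide $\Omega$ and $\omega_Y$ by $T$. The form on the collar then becomes $\d(s\alpha_U)+\omega_Y$.

\section{Restrictions on $J$-curves near the boundary}\label{sec:curves}

\subsection{A maximum principle without geodesibility}

Let $(X,J)$ be an almost complex manifold with boundary, and let $t\leq0$ be a collar coordinate. We say that $\partial X$ is \emph{weakly convex} if the one-form $\alpha_J=-(\d t\circ J)|_{T\partial X}$ satisfies $\d\alpha_J(v,Jv)\geq0$ for all $v\in\ker\alpha_J$.

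Suppose that $(W,\Omega)$ is a filling, that $J$ is tamed by $\Omega$, and that $J\xi=\xi$ along $M$. Comparing orientations shows that $\alpha_J$ is a positive multiple of $\alpha$. So $M$ is weakly convex as soon as $\d\alpha(v,Jv)\geq0$ on $\xi$. Note that any $\omega$-tamed $J_\xi$ extends to such a $J$: take the direct sum with a compatible structure on the $\Omega$-orthogonal of $\xi$.

\begin{lemma}\label{lem:max}
Let $\partial X$ be weakly convex, and let $u\colon\Sigma\to X$ be a smooth $J$-holomorphic map from a connected Riemann surface, possibly with boundary. Then one of the following holds.
\begin{enumerate}
\item The image of $u$ lies in $\partial X$, and $u^*\alpha_J=0$.
\item We have $u(\Int\Sigma)\subset\Int X$. At every point of $\partial\Sigma$ mapped to $\partial X$, the function $t\circ u$ has positive outward derivative, and $u^*\alpha_J$ is positive on the oriented tangent line of $\partial\Sigma$.
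\end{enumerate}
\end{lemma}

\begin{proof}
Put $\mathcal L(v)=-\d(\d t\circ J)(v,Jv)$. On the smooth bundle $\ker\d t\cap\ker(\d t\circ J)$, the form $\mathcal L$ is non-negative at $t=0$, hence locally bounded below by $-C|t||v|^2$. Splitting a general vector along this bundle, we get
\[
\mathcal L(v)\geq-C\big(|t|\,|v|^2+(|\d t(v)|+|\d t(Jv)|)\,|v|\big).
\]
In a holomorphic coordinate $x+iy$ near a point mapped to $\partial X$, the function $\phi=t\circ u\leq0$ satisfies $\Delta\phi=\mathcal L(\partial_xu)$. As $\d u$ is locally bounded, $\Delta\phi\geq-C'(|\phi|+|\nabla\phi|)$. In other words,
\[
\Delta\phi+b\cdot\nabla\phi-C'\phi\geq0
\]
for a bounded vector field $b$. By the strong maximum principle \cite[Theorem 3.5]{GT}, the zero set of $\phi$ is open in $\Int\Sigma$. So either $u$ lies in $\partial X$, or $u(\Int\Sigma)\subset\Int X$. In the second case, Hopf's lemma \cite[Lemma 3.4]{GT} gives the positive outward derivative. The claims on $u^*\alpha_J$ follow from $u^*(\d t\circ J)=\d\phi\circ j$.
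\end{proof}

\subsection{An area estimate on cylindrical ends}

Let $(W,\Omega)$ be a symplectic filling. For $t\geq0$, define a vector field $R_t$ on $M$ by $\alpha(R_t)=1$ and $\iota_{R_t}\omega_t=0$. If $(\alpha,\omega)$ is stable Hamiltonian, then $R_t$ is independent of $t$. The following estimate is an elementary form of neck stretching; see \cite{FH} for much finer estimates in a similar setting.

\begin{lemma}\label{lem:area}
Suppose that the $R_t$ are uniformly bounded. Then there are $a>0$ and a compatible almost complex structure $J$ on $([0,\infty)\times M,\omega+\d(t\alpha))$ with the following property. For any tamed extension of $J|_{\{t\geq1\}}$ to the completion of $W$, every closed connected nodal holomorphic curve meeting the levels $1$ and $t_1>1$ has area at least $a(t_1-1)$.
\end{lemma}

\begin{proof}
Fix a metric on $M$. Let $J$ preserve $\xi$ and be compatible there with $\omega_t$. Choose $c(t)>0$ such that $c(t)\,\omega_t(w,Jw)\geq|w|^2$ for all $w\in\xi$, and set $J\partial_t=c(t)R_t$. Then $J$ is compatible with $\Omega=\d t\wedge\alpha+\omega_t$, and $\d t\circ J=-\alpha/c$.

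Let $u$ be a curve as in the statement. For almost every $t\in(1,t_1)$, the preimage of the level $t$ is a non-empty union of regular circles. The form $u^*\alpha$ does not vanish on them, so we can parametrize them with velocity $R_t+w$, where $w\in\xi$. Evaluating on this vector and its image under $J$ gives
\[
u^*\Omega=\big(1+c\,\omega_t(w,Jw)\big)\,u^*(\d t\wedge\alpha).
\]
By the coarea formula, it suffices to find a uniform positive lower bound for $\kappa=\int_0^\tau(1+|w|^2)$ on each such circle, where $\tau$ is its period.

Let $L$ be the length of the loop in $M$. Since $R_t$ is bounded, the Cauchy--Schwarz inequality gives $L^2\leq C_1\tau\kappa$. There are constants $L_0,C_0$ such that every loop of length $L\leq L_0$ satisfies $|\oint\alpha|\leq C_0L^2$, as it bounds a small disk. If $L\leq L_0$, then $\tau=\oint\alpha\leq C_0C_1\tau\kappa$, so $\kappa\geq1/(C_0C_1)$. If $L\geq L_0$, then $L_0^2\leq C_1\kappa^2$, because $\tau\leq\kappa$.
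\end{proof}

\section{The obstruction from bLobs}\label{sec:blob}

In this section we prove Theorem~\ref{thm:blob}. We assume that $(W,\Omega)$ is as in its statement and semi-positive, and derive a contradiction.

\subsection{Arranging the boundary data}

Recall from \cite{MNW} that a bLob is a compact connected $(k+1)$-dimensional submanifold $N\subset U$ with non-empty Legendrian boundary and with an open book $\theta\colon N\setminus B\to S^1$. The binding $B$ is non-empty and lies in the interior of $N$, and the pages are transverse to $\partial N$. The distribution $\xi_U\cap TN$ is singular exactly along $B\cup\partial N$, and it is tangent to the pages on $N^*=N\setminus(B\cup\partial N)$. Thus, orienting $S^1$ suitably, any contact form satisfies $\alpha_U|_{N^*}=f\,\d\theta$ with $f$ positive and bounded.

We use the standard models from \cite{Nie06} and \cite[Lemmas 4.6, 4.7 and the proof of Theorem 4.4]{MNW}; see also \cite[Sections 4.2 and 4.3]{CG}.

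\begin{prop}\label{prop:models}
After shrinking $U$ around $N$, there are a contact form $\alpha_U$ and an almost complex structure $J_Z$ on $Z=(1-\varepsilon,1]\times U$ with the following properties.
\begin{enumerate}
\item $J_Z$ is tamed by $\d(s\alpha_U)$, and it preserves $\xi_U$ along $U=\{1\}\times U$.
\item On a neighborhood of $B\cup\partial N$ in $Z$ there is a holomorphic function $h$, real on $N$, such that the sets $O_\delta=\{\re h\geq1-\delta\}$, for small $\delta>0$, form a basis of compact neighborhoods of $B\cup\partial N$.
\item Near $B$, $(Z,J_Z)$ is identified with a neighborhood of $\{(1,0)\}\times B$ in
\[
\{|z_1|^2+|z_2|^2+|p|^2\leq1\}\subset(\C^2\times T^*B,\ i\oplus J_B),
\]
where $J_B$ is compatible with the canonical symplectic form. In this model $h=z_1$, $\theta=\arg z_2$, and $N=\{z_1\in\R,\ |z_1|^2+|z_2|^2=1,\ p=0\}$.
\end{enumerate}
\end{prop}

Fix $\delta$ so small that the models hold on $O_{2\delta}$ and that $\theta$ extends continuously to the part of $O_{2\delta}$ around $\partial N$. The pages are connected, because $N\setminus B$ is connected and $\theta$ has degree one on a meridian of $B$. We can therefore choose a properly embedded open arc $\Gamma\subset N^*$, contained in the page $\theta=1$ and running from $B$ to $\partial N$. We require it to meet the part of $O_{2\delta}$ around $B$ exactly in the points $(r,\sqrt{1-r^2},b_0)$, for a fixed $b_0\in B$.

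We say that a set has \emph{dimension at most $d$} if it is covered by countably many smooth images of manifolds of dimension at most $d$. The manifold $(Y,\omega_Y)$ is semi-positive, since it embeds symplectically in $W$ with trivial normal bundle. Choose a generic tamed $J_Y$ and a generic point $y_0\in Y$. They have the following properties.
\begin{itemize}
\item[(Y1)] Every $J_Y$-sphere has $c_1\geq0$. The union $\Sigma_Y$ of the non-constant ones with $c_1=0$ has dimension at most $2m-4$.
\item[(Y2)] Let $P_c$ be the union of all non-constant connected nodal genus zero $J_Y$-curves through $y_0$ with total Chern number at most $c$. Then $P_c$ has dimension at most $2c-2$.
\end{itemize}
Both follow from \cite[Proposition 6.1.2 and Theorem 6.2.6]{MS}. For (Y2), passing to the underlying simple stable map does not increase the Chern number, by (Y1). Simple stable maps with two marked points and Chern number at most $c$ form countably many manifolds of dimension at most $2m+2c-2$. We take for $y_0$ a regular value of all their first evaluation maps.

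Apply Lemma~\ref{lem:normal} with $J_U=J_Z|_{\xi_U}$; attaching a collar does not affect semi-positivity. After shrinking $U$, we may then regard $Z\times Y$ as an open subset of $W$ on which $\Omega=\d(s\alpha_U)+\omega_Y$. By Cayley interpolation, there is a tamed $J$ on $W$ that restricts to $J_\xi$ along $M$ and equals $J_Z\oplus J_Y$ on $Z'\times Y$, for a compact neighborhood $Z'$ of $N$ containing $O_{2\delta}$. The boundary $M$ is weakly convex. We take $J$ generic on $\Int W\setminus(Z'\times Y)$, so that all simple spheres in $\Int W$ meeting this open set are regular \cite[Section 3.2]{MS}. The other spheres in $\Int W$ lie in $Z'\times Y$, hence in a fiber $\{pt\}\times Y$, because $Z$ is exact. By semi-positivity and (Y1), we obtain:
\begin{itemize}
\item[(W)] Every $J$-sphere in $\Int W$ has $c_1\geq0$. The union $\Sigma_W$ of the non-constant ones with $c_1=0$ has dimension at most $\dim W-4$.
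\end{itemize}

\subsection{Disks with boundary on the diagonal}

Equip $W\times Y$ with the form $\widehat\Omega=\Omega\oplus(-\omega_Y)$ and the structure $J\oplus(-J_Y)$. The submanifold
\[
\Lambda=\{((p,y),y)\mid p\in N^*,\ y\in Y\}
\]
is totally real, of half dimension $k+1+2m$, and $\widehat\Omega|_\Lambda=\d\alpha_U$.

Let $D\subset\C$ be the closed unit disk, and put $D'=\{|z|<1/2\}$ and $G=\Int W\setminus(O_\delta\times Y)$. A \emph{perturbation} is a smooth section $\nu$ of $\Lambda^{0,1}T^*D\otimes_JTW$ over $D\times W$ that vanishes to infinite order outside $D'\times G$. A \emph{solution} is a map $w=(u,v)\colon(D,S^1)\to(W\times Y,\Lambda)$ such that
\[
\bar\partial_Ju=\nu(z,u),\qquad \bar\partial_{-J_Y}v=0 .
\]
We attach three homotopy invariants to $w$: its Maslov index $\mu(w)$, the degree $\deg w$ of $\theta\circ u|_{S^1}$, and
\[
\ell(w)=\int_Dw^*\widehat\Omega-\int_{S^1}u^*\alpha_U .
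\]

Suppose that $u=(u_Z,u_Y)$ lies in $Z'\times Y$ and that $\nu$ vanishes along it. Then $u_Y(z)$ for $|z|\leq1$ and $v(1/\bar z)$ for $|z|\geq1$ define a Lipschitz map $S^2\to Y$ which is holomorphic almost everywhere, hence holomorphic. We call it the \emph{double} of $w$. Its area is $\ell(w)$. If $u_Z$ is constant, its Chern number is $\mu(w)/2$.

The \emph{Bishop disks} are the solutions
\[
w_{r,b,y}(z)=\big((r,\sqrt{1-r^2}\,z,b;\,y),\,y\big),\qquad 1-\delta\leq r<1,\quad b\in B,\quad y\in Y .
\]
They have degree $1$, Maslov index $2$ and $\ell=0$.

\begin{lemma}\label{lem:behavior}
The following statements hold for every perturbation, including $\nu=0$.
\begin{enumerate}
\item A $J$-sphere meeting $M$ lies in $M$. If it meets $\{p\}\times Y$ with $p\in N$, it lies in $\{p\}\times Y$.
\item Let $w$ be a solution. Either $u(D)\subset\{p\}\times Y$ for some $p\in N^*$, so that $\deg w=0$; or $u(\Int D)\subset\Int W$, $u$ is transverse to $M$ along $S^1$, and $\theta\circ u|_{S^1}$ has positive derivative.
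\item Let $w$ be a solution of degree $1$. Suppose that $u$ meets $\{\re h>1-\delta\}\times Y$, or that $u(D')\subset O_\delta\times Y$. Then $\ell(w)\geq0$, with equality only if $w$ is a reparametrized Bishop disk.
\end{enumerate}
\end{lemma}

\begin{proof}
The graph of $u$ is holomorphic for the almost complex structure on $\C\times W$ determined by $J$ and $\nu$ \cite[Section 8.1]{MS}. This structure equals $i\oplus J$ along $\C\times M$, which is therefore weakly convex. So Lemma~\ref{lem:max} applies to $u$, as well as to spheres.

A curve contained in $M$ is $J$-holomorphic and satisfies $u^*\alpha=0$, hence $u^*\d\alpha=0$. Near $N\times Y$, the form $\d\alpha(\cdot,J\cdot)$ vanishes only on $TY$, so the projection of the curve to $U$ is locally constant there. Thus, for $p\in N$, the preimage of $\{p\}\times Y$ is open and closed. This proves (1) and (2).

For (3), let $a$ be the maximum of $\re h\circ u$ on $u^{-1}(O_\delta\times Y)$. Under the first assumption $a>1-\delta$. Under the second, $\nu$ vanishes along $u$. In either case, $h\circ u$ is holomorphic near the set where the maximum is attained, and it is real on $S^1$. By Schwarz reflection and the maximum principle, that set is open. It is also closed, so $h\circ u$ is a real constant $r$, and $u$ lies in $O_\delta\times Y$.

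The disk cannot lie near $\partial N$, where $\theta$ extends, because $\deg w=1$. So it lies in the model near $B$. Its $T^*B$-component has boundary on the zero section, hence has zero area and is constant. Its $z_2$-component is a proper holomorphic map of degree one onto the disk of radius $\sqrt{1-r^2}$, hence a biholomorphism. Finally, $\ell(w)$ is the area of the double. It is non-negative, and it vanishes only if the double is constant.
\end{proof}

\subsection{Regularity}

Call a solution \emph{normalized} if it has degree $1$ and
\[
u(1)\in\Gamma\times Y,\qquad \theta(u(i))=i,\qquad \theta(u(-1))=-1 .
\]
These are $k+2$ conditions. Call a solution \emph{free} if $u(D')\not\subset O_\delta\times Y$. Let $\cN_\mu$ be the space of free normalized solutions of Maslov index $\mu$. Its expected dimension is
\[
(k+1+2m+\mu)-(k+2)=2m+\mu-1 .
\]
We set up the Fredholm theory in a slight enlargement of $W$. By Lemma~\ref{lem:behavior}(2), a solution in the enlargement that is $C^1$-close to a degree one solution in $W$ also lies in $W$.

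\begin{prop}\label{prop:generic}
For a generic perturbation $\nu$, the following hold.
\begin{enumerate}
\item The set $\{w\in\cN_\mu\mid v(1)=y_0\}$ is a manifold of dimension $\mu-1$.
\item If $\mu\leq2-2c$, then no $w\in\cN_\mu$ has $v(1)\in P_c$.
\item If $w\in\cN_2$ and $v(1)=y_0$, then $u(\Int D)$ misses $\Sigma_W$ and $v(D\setminus\{1\})$ misses $\Sigma_Y$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\nu$ vary in a separable Banach space of Floer's $C_\varepsilon$-type that is dense among the perturbations. Let $w$ be a free solution of degree $1$, and let $F\subset D$ be a finite set. We claim that the universal linearized operator
\[
(\zeta,\dot\nu)\longmapsto(D_u\oplus D_v)\zeta-(\dot\nu(\cdot,u),0)
\]
is onto $L^p$, for $p>2$, even when $\zeta\in W^{1,p}$ is required to vanish on $F$.

The image is closed, so let $\eta=(\eta_W,\eta_Y)$ be an element of the dual space annihilating it. Away from $F$, the section $\eta$ is smooth up to the boundary, and each component solves the corresponding adjoint equation. Along $S^1\setminus F$, the boundary term in Green's formula vanishes for all $\zeta$ with values in $T\Lambda$.

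Since $w$ is free, $u$ maps a non-empty open subset of $D'$ into $G$. Varying $\nu$ shows that $\eta_W$ vanishes there, so $\eta_W=0$ by unique continuation. The space $T\Lambda$ projects onto the tangent space of the second factor $Y$. The boundary condition therefore gives $\eta_Y=0$ on $S^1\setminus F$. Extend $\eta_Y$ by zero across an arc of the boundary. The extension is still a weak solution, so unique continuation gives $\eta_Y=0$. This proves the claim.

It follows that the universal space of free degree one solutions is a Banach manifold. Evaluation at distinct points is a submersion, with values in $W\times Y$ at interior points and in $\Lambda$ at boundary points. The maps covering $P_c$, $\Sigma_W$ and $\Sigma_Y$ do not depend on $\nu$. By the Sard--Smale theorem, for generic $\nu$ all the incidence conditions in the statement are cut out transversely. This gives (1). The spaces in (2) have dimension at most
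\[
(2m+\mu-1)+(2c-2)-2m=\mu+2c-3<0 .
\]
Those in (3), where we treat interior and boundary points of $D$ separately, have dimension at most $1+2-4<0$.
\end{proof}

Fix such a $\nu$, and define
\[
\cM=\{w\text{ normalized solution}\mid \mu(w)=2,\ \ell(w)=0,\ v(1)=y_0\}.
\]
By Lemma~\ref{lem:behavior}(3), the non-free elements of $\cM$ are the Bishop disks $w_r=w_{r,b_0,y_0}$, with $r\in[1-\delta,1)$.

These disks are regular. Indeed, the linearized operator at $w_r$ is the standard $\bar\partial$ on a trivial bundle. The boundary condition is constant in the directions of $T^*B\times Y\times Y$. In $\C^2$, it is an extension of the pair $(\C,\R)$ by the pair $(\C,iz\R)$, and both have surjective operators. The kernel consists of the variations of $(r,b,y)$ and the reparametrizations. Our constraints cut it transversely and leave only $r$.

Hence $\cM$ is a one-manifold without boundary. By Lemma~\ref{lem:behavior}(3), the set $\{w_r\mid r>1-\delta\}$ is open in $\cM$. Its complement $\cM'$ is a one-manifold whose only boundary point is $w_{1-\delta}$.

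\subsection{Compactness}

A compact one-manifold has an even number of boundary points. The next proposition therefore completes the proof of Theorem~\ref{thm:blob}.

\begin{prop}
The space $\cM'$ is compact.
\end{prop}

\begin{proof}
Let $w_j=(u_j,v_j)$ be a sequence in $\cM'$. By Lemma~\ref{lem:behavior}(3), the boundaries stay in a compact subset of $\Lambda$. By Lemma~\ref{lem:behavior}(2), each $\theta\circ u_j$ is a diffeomorphism of $S^1$, so
\[
\int_Dw_j^*\widehat\Omega=\int_{S^1}u_j^*\alpha_U\leq2\pi\sup f .
\]
We can thus apply Gromov compactness for disks with totally real boundary conditions \cite{FZ} to the graphs of the $w_j$. A subsequence converges to a solution $w=(u,v)$, with trees of unperturbed disks and spheres attached at finitely many points of $D$. The invariants $\deg$, $\mu$ and $\ell$ add up over the components. We must show that there are no trees.

\emph{Step 1: $w$ has degree $1$.} By Lemma~\ref{lem:behavior}(2), exactly one disk component has degree $1$, and $\theta$ is constant on the boundary of each of the others. Suppose that the component of degree $1$ is a bubble, in the tree at $z_0\in S^1$. Then $\theta\circ u_j$ converges to a constant, locally uniformly on $S^1\setminus\{z_0\}$. This is impossible, since $\theta\circ u_j$ fixes $1$, $i$ and $-1$.

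\emph{Step 2: the trees give spheres.} Consider a tree at a point $z\in S^1$. Its disks have degree $0$. By parts (1) and (2) of Lemma~\ref{lem:behavior}, its whole projection to $W$ lies in the fiber $\{p\}\times Y$ through $u(z)$. In particular, the projections of $u_j|_{S^1}$ to $N$ converge uniformly, so $w$ is normalized. Replace each disk of the tree by its double, and each sphere by its two projections to $Y$. This gives a non-constant connected nodal genus zero $J_Y$-curve through $v(z)$. If $z=1$, this curve also contains $y_0=\lim v_j(1)$.

A tree at an interior point $z$ projects to a nodal $J$-sphere through $u(z)$ and, after reversing orientation, a nodal $J_Y$-sphere through $v(z)$. At least one of the two is non-constant. The first lies in $\Int W$, by parts (1) and (2) of Lemma~\ref{lem:behavior}.

\emph{Step 3: dimension count.} Suppose that there is at least one tree. By (Y1) and (W), all the spheres from Step 2 have non-negative Chern number. Let $C$ be the sum of these numbers. Then $\mu(w)=2-2C$, and $\ell(w)$ is minus the total area of the spheres. So $\ell(w)<0$, and $w$ is free by Lemma~\ref{lem:behavior}(3). Thus $w\in\cN_{2-2C}$.

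If there is a tree at $z=1$, then $v(1)\in P_C$, which contradicts Proposition~\ref{prop:generic}(2). Otherwise $v(1)=y_0$, and Proposition~\ref{prop:generic}(1) forces $C=0$. All the spheres then have $c_1=0$. A non-constant one passes through $u(z)$ for some $z\in\Int D$, or through $v(z)$ for some $z\neq1$. This contradicts Proposition~\ref{prop:generic}(3).

Hence there are no trees, and the subsequence converges smoothly in $\cM'$.
\end{proof}

\section{The obstruction from overtwisted regions}\label{sec:ot}

In this section we prove Theorem~\ref{thm:ot}. We assume that $(W,\Omega)$ is a weakly tame or stable filling with an overtwisted region $\pi\colon V\to U$, where $\dim U=2k+1\geq3$.

\subsection{A Liouville cobordism}

We use the following flexibility results.
\begin{itemize}
\item[(F1)] Every almost contact structure on a closed manifold of dimension at least $3$ is homotopic to an overtwisted contact structure. An open ball with any contact structure embeds in any overtwisted contact manifold of the same dimension \cite{Eli89}, \cite[Theorem 1.1 and Corollary 1.4]{BEM}.
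\item[(F2)] Consider a connected almost symplectic cobordism of dimension at least $4$ between two contact manifolds, each of which has an overtwisted component. Then it carries a Liouville cobordism structure between them \cite[Theorem 1.1]{EM}.
\end{itemize}

\begin{lemma}\label{lem:cobordism}
There is a connected Liouville cobordism $(C,\lambda)$ of dimension $2k+2$, whose negative boundary $(S,\lambda_S=\lambda|_{TS})$ is a sphere, with the following properties.
\begin{enumerate}
\item For some closed ball $E\subset S$ and some $T_1>1$, the Liouville flow embeds $([1,T_1]\times E,s\lambda_S)$ in $C$, and sends $\{T_1\}\times E$ into $\partial_+C$.
\item Some component $S_0$ of $\partial_+C$, disjoint from $\{T_1\}\times E$, is a standard contact sphere.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $C$ be $S^{2k+2}$ with four open balls removed. Declare three boundary spheres positive. Put the standard contact structure on two of them and an overtwisted one on the third. The manifold $C$ deformation retracts onto the union of these three spheres and two arcs joining them. So the almost complex structure that they determine near $\partial_+C$ extends over $C$. By (F1), the induced almost contact structure on the fourth sphere $S$ is homotopic to an overtwisted contact structure. Then (F2) provides $\lambda$.

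The Liouville flow expands volume, and $C$ has finite volume. Hence almost every trajectory starting on $S$ reaches $\partial_+C$. This is an open condition, so all trajectories from some small ball $E$ reach the same component of $\partial_+C$. Enlarging $C$ inside its completion makes the exit time constant on $E$. At least one of the two standard spheres is not that component.
\end{proof}

\subsection{Attaching the cobordism and a cap}

Let $E'\subset\Int E$ be a smaller closed ball, and put $P=S\setminus\Int E'$. Let $U_0$ be the complement in $S$ of an interior point of $E'$. It is an open ball containing $P$, and by (F1) we may regard it as an open subset of $U$. By Lemma~\ref{lem:ball}, a component of $\pi^{-1}(U_0)$ is a transversely exact split region $U_0\times Y$.

Choose $\alpha$ equal to $\lambda_S$ near $P\times Y$. In the stable case we make this choice more carefully. Let $\alpha_0$ be a stabilizing form. For $X\in TY$, the form $\iota_X\d\alpha_0$ vanishes on $\xi$ and on $\ker\omega$, so it is zero. Hence $\alpha_0$ is pulled back from $U_0$ on $U_0\times Y$. We take $\alpha=g\alpha_0$, where $g$ is a positive function on $U_0$ equal to $1$ outside a compact set.

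Apply Lemma~\ref{lem:normal} with $K=P$, and call the new boundary form $\omega'$. Attach the further collar $[1,T_1]\times M$ with the form $\omega'+\d((s-1)\alpha)$. Near $[1,T_1]\times P\times Y$, this form is $\d(s\lambda_S)+\omega_Y$. We can therefore remove $[1,T_1]\times P\times Y$ and glue in its place
\[
\Big(\big(C\setminus([1,T_1]\times\Int E')\big)\times Y,\ \d\lambda+\omega_Y\Big).
\]

One boundary component of the result is $S_0\times Y$. After attaching a piece of symplectization, we may assume that $S_0$ is a round sphere in $\C^{k+1}$. We cap this component with $(\CP^{k+1}\setminus\text{ball})\times Y$, for a large multiple of the Fubini--Study form. We obtain a compact connected symplectic manifold $(X,\Omega)$ with two properties.

First, $X$ contains the symplectic product of $Y$ with a neighborhood of a hyperplane $H\subset\CP^{k+1}$. We write $Q=H\times Y$, and we let $A\in H_2(X)$ be the class of a line in $H\times\{y\}$. Note that $A\cdot Q=1$ and $c_1(A)=k+2$.

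Second, $M_1=\partial X$ is non-empty. It is obtained from $M$ by replacing $P\times Y$ with $P_1\times Y$, where $P_1\subset\partial_+C$. It carries the one-form $\alpha_1$ and the boundary form $\omega_1$ given by
\[
(\alpha_1,\omega_1)=
\begin{cases}
(\lambda,\ \d\lambda+\omega_Y)&\text{on }P_1\times Y,\\
(T_1\alpha,\ \omega'+(T_1-1)\,\d\alpha)&\text{elsewhere.}
\end{cases}
\]
So $X$ is a symplectic filling of $(M_1,\ker\alpha_1)$.

\begin{lemma}\label{lem:confine}
There are a connected, non-compact symplectic manifold $X^\circ\supset\Int X$ without boundary and a tamed $J$ on $X^\circ$, equal to a product $i\oplus J_Y$ near $Q$, such that all genus zero stable maps in the class $A$ lie in a fixed compact subset of $X^\circ$.
\end{lemma}

\begin{proof}
Every such stable map meets $Q$, because $A\cdot Q=1$.

Suppose that $W$ is weakly tame. The structure $J_\xi$ of Lemma~\ref{lem:normal} is split near $P\times Y$, so it extends over $P_1\times Y$ as a split tamed structure. Extend it to a tamed $J$ on $X$ which is a product near $Q$. Then $M_1$ is weakly convex. By Lemma~\ref{lem:max} and connectedness, a stable map touching $M_1$ lies in $M_1$ and so misses $Q$. Hence no stable map in the class $A$ touches $M_1$. By Gromov compactness in $X$, the union of their images is compact. We take $X^\circ=\Int X$.

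Suppose that $W$ is stable. We claim that the vector fields $R_t$ of $(\alpha_1,\omega_1)$ are uniformly bounded. They are independent of $t$ on $P_1\times Y$, and also on the part of $M$ where $g=1$ and $\chi=0$. What remains lies in a compact part of the split region, on which $\alpha_1$ is pulled back from a contact form. Let $R$ be the lift of its Reeb field, and write $R_t=R+w_t$ with $w_t\in\xi$. Then
\[
(\omega_1+t\,\d\alpha_1)(w_t,\cdot)|_\xi=-\omega_1(R,\cdot)|_\xi ,
\]
so $w_t$ is bounded by \eqref{eq:inverse}. This proves the claim. Let $X^\circ$ be the completion $X\cup([0,\infty)\times M_1)$, with $J$ given by Lemma~\ref{lem:area} on $\{t\geq1\}$. The stable maps in the class $A$ stay in the region $t\leq1+\Omega(A)/a$.
\end{proof}

\subsection{Counting lines}

Let $\cMbar$ be the space of genus zero stable maps to $X^\circ$ in the class $A$, with two marked points. By Lemma~\ref{lem:confine} and Gromov's theorem, it is compact. We use the following result \cite[Section 9]{Par16}; see also \cite{AMS,HS}.
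\begin{itemize}
\item[(V)] The compact space $\cMbar$ carries a virtual fundamental class $[\cMbar]^{\mathrm{vir}}\in\check H^d(\cMbar;\Q)^*$, where $d=\dim X+2c_1(A)-2$. On the open subset of regular embedded curves with smooth domain, it restricts to the ordinary fundamental class.
\end{itemize}
These references take the target to be closed. The construction uses this only through the compactness of $\cMbar$, since its charts consist of maps that are $C^0$-close to curves in $\cMbar$.

\begin{lemma}\label{lem:line}
Let $q\neq q'$ be points of $H$, and let $y\in Y$. Exactly one element of $\cMbar$ sends the first marked point into $\{q\}\times Y$ and the second to $(q',y)$. It is embedded and regular, and the two constraints are transverse at it.
\end{lemma}

\begin{proof}
Every component of a stable map has non-negative intersection number with $Q$. For a component not contained in $Q$, this is positivity of intersections. For a component in $Q$, the intersection number is the degree of its projection to $H$. So exactly one component $u_0$ has intersection number $1$. Each other component is either disjoint from $Q$ or contained in a fiber $\{pt\}\times Y\subset Q$.

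Suppose that $u_0$ is not contained in $Q$. Then it meets $Q$ at a single point. By following the chain of components from any other component meeting $Q$ to $u_0$, we see that the whole curve meets $Q$ in a single fiber. This contradicts $q\neq q'$.

So $u_0$ lies in $Q$ and projects to a line in $H$. Its area is at least $\Omega(A)$, with equality only if its projection to $Y$ is constant. There are thus no other non-constant components. Constant components are excluded by stability, since the two marked points have different images. Hence the curve is the line through $q$ and $q'$, times $\{y\}$.

The linearized operator is the Dolbeault operator on $\mathcal O(2)\oplus\mathcal O(1)^k\oplus\mathcal O^m$, which is onto. The nearby curves are the lines in $\CP^{k+1}$ times points of $Y$. With their marked points, they are parametrized by two points of $\CP^{k+1}$ and one point of $Y$. This gives transversality.
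\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:ot}]
Let $a_1\in H^{2k+2}_c(X^\circ;\Q)$ be dual to $\{q\}\times Y$, and let $a_2\in H_c^{\dim X}(X^\circ;\Q)$ be dual to a point. Their degrees add up to $d=4k+2m+4$. Consider
\[
I=\big\langle\ev_1^*a_1\cup\ev_2^*a_2,\ [\cMbar]^{\mathrm{vir}}\big\rangle .
\]
Represent $a_1$ with support close to $\{q\}\times Y$, and $a_2$ with support close to $(q',y)$. By compactness, the cup product is then supported near the curve of Lemma~\ref{lem:line}, so (V) gives $I=\pm1$. On the other hand, $X^\circ$ is connected and non-compact. We can therefore represent $a_2$ with support outside the compact set of Lemma~\ref{lem:confine}, which gives $I=0$. This is a contradiction.
\end{proof}

\section{Applications}\label{sec:app}

\subsection{Fiber bundles over overtwisted manifolds}

\begin{proof}[Proof of Corollary~\ref{cor:bundle}]
The characteristic distribution is $\ker\d\pi$, which has constant rank. By Lemma~\ref{lem:wt}, every symplectic filling is weakly tame. So Theorem~\ref{thm:ot} applies.
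\end{proof}

\subsection{Weak fillings of Bourgeois manifolds}

Let $\dim M_0=2n-1$, and let $\alpha$ be a contact form for $\eta$ adapted to an open book. The associated Bourgeois structure is defined, up to isotopy, by any of the contact forms
\[
\alpha+\varepsilon\phi,\qquad \phi=\phi_1\,\d x-\phi_2\,\d y,\qquad\varepsilon>0 .
\]
Here $(\phi_1,\phi_2)\colon M_0\to\R^2$ defines the open book, and $\T^2$ is oriented by $\d x\wedge\d y$. With $\vol=\alpha\wedge\d\alpha^{n-1}$, the construction in \cite{Bou02} gives functions $f,g\geq0$ such that
\[
\alpha\wedge\d\alpha^{n-2}\wedge\d\phi_1\wedge\d\phi_2=f\vol,\qquad
\d\alpha^{n-1}\wedge(\phi_1\d\phi_2-\phi_2\d\phi_1)=g\vol .
\]
We adapt the cobordism of \cite[Section 6.2]{CG} to an arbitrary cohomology class.

\begin{proof}[Proof of Corollary~\ref{cor:bourgeois}]
Suppose that the torus has non-negative area and is non-zero in $H_2(W;\R)$. Being a weak filling of a contact structure is an open condition. After adding a small closed form to $\Omega$, we may therefore assume that the area is positive. By the K\"unneth formula, $[\omega]$ is represented by
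\[
\sigma=\kappa\,\d x\wedge\d y+\sigma_1\wedge\d x+\sigma_2\wedge\d y+\sigma_0,
\]
where $\kappa>0$ is a constant and the $\sigma_i$ are closed forms on $M_0$.

Let $r(t)$ be a function with $0\leq r\leq\varepsilon t$ and $|r'|\leq\varepsilon$, where $\varepsilon\leq1$. Consider the form $\Omega_r=\sigma+\d(t\alpha+r\phi)$ on $[1,\infty)\times M_0\times\T^2$. Collecting the terms that contain $\d x\wedge\d y$ gives
\[
\Omega_r^{n+1}=(n+1)\,n\,t^{n-1}\Big[\kappa+(n-1)f\,\frac{r^2}{t}+g\,rr'+O\Big(\varepsilon+\frac1t\Big)\Big]\,\d t\wedge\vol\wedge\d x\wedge\d y .
\]
The constant in the error term depends only on $\alpha$, $\phi$ and $\sigma$. Fix $\varepsilon$ small and $t_0$ large, so that this error is at most $\kappa/4$ in absolute value for $t\geq t_0$.

By Gray stability, $W$ is a weak filling of $\ker(\alpha+\varepsilon\phi)$, with the same cohomology class at the boundary. By \cite[Lemma 2.10]{MNW}, and after increasing $t_0$, we can attach a collar at whose top $t=t_0$ the symplectic form is $\Omega_r$ with $r=\varepsilon t$. Now extend $r$ so that it decreases to zero slowly enough that $g\,rr'\geq-\kappa/2$, and then stays zero. The form $\Omega_r$ is symplectic for all $t\geq t_0$, and it equals $\sigma+\d(t\alpha)$ for large $t$. Truncating at a large value of $t$ gives a symplectic filling of $(M_0\times\T^2,\eta\oplus T\T^2)$. This contradicts Corollary~\ref{cor:bundle}.
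\end{proof}

\end{document}
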